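\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\dbar}{\bar\partial}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}

\title[The injectivity theorem via the conjugate section]{A short proof of the injectivity theorem for K\"ahler pairs via the conjugate section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Matsumura's injectivity theorem for purely log terminal pairs on compact K\"ahler manifolds. It uses only smooth forms on compact manifolds, the Hodge theorem, Serre duality and the Bochner--Kodaira--Nakano identity. On the Serre dual side, multiplication by the section $s$ has a right inverse, built from the conjugate of $s$, which commutes with restriction to submanifolds. The theorem then follows from one exact sequence. The same lemma proves the log canonical case, which was conjectured by Fujino and established by Cao--P\u{a}un and Chan--Choi--Matsumura.
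\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a connected compact K\"ahler manifold of dimension $n$. Let $F$ and $M$ be holomorphic line bundles on $X$ with smooth Hermitian metrics, and let $s$ be a nonzero holomorphic section of $M$. Write $\theta_E=\sqrt{-1}\,\Theta(E)$ for the curvature form of a Hermitian line bundle $E$. We assume
\begin{equation}\label{hyp}
\theta_F\ge 0\qquad\text{and}\qquad \theta_M\le C\,\theta_F\quad\text{for some constant } C>0 .
\end{equation}

\begin{theorem}\label{plt}
Let $D$ be a sum of pairwise disjoint smooth prime divisors on $X$, none of which is contained in $s^{-1}(0)$. Then
\begin{equation}\label{inj}
s\colon H^q(X,K_X\otimes\cO(D)\otimes F)\longrightarrow H^q(X,K_X\otimes\cO(D)\otimes F\otimes M)
\end{equation}
is injective for every $q$.
\end{theorem}

This contains the main theorem of Matsumura \cite[Theorem 1.3]{Mat}. His hypotheses are $\theta_M\ge0$ and $\theta_F\ge t\theta_M$ for some $t>0$, and they imply \eqref{hyp} with $C=1/t$. With no further analysis, our method also removes the assumption that the components are disjoint.

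\begin{theorem}\label{lc}
Let $D=D_1+\dots+D_N$ be a reduced simple normal crossing divisor on $X$. Suppose that $s^{-1}(0)$ contains no lc center of $(X,D)$, that is, no connected component of a nonempty intersection $D_{i_1}\cap\dots\cap D_{i_k}$. Then \eqref{inj} is injective for every $q$.
\end{theorem}

\subsection*{Previous proofs}
For $D=0$ and $M$ a power of $F$, the result is due to Koll\'ar \cite{Kol} in the projective semi-ample case and to Enoki \cite{Eno} in the K\"ahler semi-positive case. The projective semi-ample case with boundary comes from the Hodge-theoretic work of Esnault--Viehweg, Ambro and Fujino; see the survey \cite{Fuj}. There Fujino conjectured Theorem \ref{lc} for $M=F^m$ \cite[Conjecture 2.21]{Fuj}. The known proofs for K\"ahler pairs are the following.

\begin{itemize}
\item Matsumura \cite{Mat} treats disjoint components. He puts a singular metric on $\cO(D)$ and proves a refined hard Lefschetz theorem for it, using complete K\"ahler metrics and weak limits. He then regularizes the metric and compares the growth rates of several $L^2$ norms.
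\item Chan and Choi \cite{CC} replace the regularization by cut-off functions and residue computations. They still use the refined hard Lefschetz theorem.
\item Cao and P\u{a}un \cite{CP} prove Fujino's conjecture through a logarithmic $\partial\dbar$-lemma. This rests on Hodge decompositions for conic metrics and for currents. Cao \cite[Theorem 3.16]{Cao} gives a variant of the proof of that lemma.
\item Chan, Choi and Matsumura \cite{CCM1} prove the conjecture independently. Theorem \ref{lc} as stated here is the compact case of \cite[Theorem 1.1]{CCM2}. Their approach is the closest to ours, since it uses harmonic forms on the lc centers. It also needs adjoint ideal sheaves, explicit \v{C}ech--Dolbeault formulas, a residue formula relating inner products on different lc centers, and an induction on codimension.
\end{itemize}

\subsection*{What is new}
The two statements are known; the contribution is the proof. By Serre duality we must show that multiplication by $s$ is \emph{surjective} on the dual groups. Let $s^*$ be the smooth section of $M^{-1}$ conjugate to $s$, so that $ss^*=|s|^2$. We show that on $X$, and on each lc center, every Dolbeault class with values in $F^{-1}$ has a unique representative $|s|^2u$ with $u$ harmonic. The map
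\[
[\,|s|^2u\,]\longmapsto[\,s^*u\,]
\]
is then a right inverse of $s$ that \emph{commutes with restriction}. To my knowledge this splitting has not been used before. It replaces all of the analysis along $D$ in the proofs above. We never choose a metric on $\cO(D)$, and there are no singular or complete metrics, currents, residues or limits. We do not assume Enoki's theorem or any result of the papers just listed. Those papers also contain results on singular metrics and higher direct images, which we do not address.

Several ingredients have precedents. The Bochner arguments in parts (a) and (b) of the Lemma below are Enoki's \cite{Eno}, written for the dual bundle. The fact that harmonic $(0,p)$-forms with values in a semi-negative bundle stay harmonic under restriction is used by Cao and P\u{a}un in the proof of \cite[Lemma 4.3]{CP}. Working with $\cO(-D)$ parallels Fujino's use of cohomology with compact support in the algebraic case. The resolution in Section \ref{sec:lc} is standard in mixed Hodge theory.

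\section{Three textbook facts}\label{sec:facts}

Let $(Y,\omega)$ be a compact K\"ahler manifold and $E$ a holomorphic line bundle on $Y$ with a smooth Hermitian metric. Let $\nabla=\nabla'+\dbar$ be the Chern connection, acting as an exterior derivative on $E$-valued forms, so that $\nabla^2=\Theta(E)\wedge{}$. All forms are smooth, and restriction of a form to a submanifold means pull-back. We use the following facts, for which see \cite[Chapter VI, \S7 and Chapter VII, \S1]{Dem}.

\subsection*{The Dolbeault and Hodge theorems}
The space $H^p(Y,E)$ is the $\dbar$-cohomology of $E$-valued $(0,p)$-forms, and it is finite dimensional. Each class contains exactly one harmonic form, that is, one form $u$ with $\dbar u=0$ and $\dbar^*u=0$.

\subsection*{Serre duality}
If $Y$ has dimension $m$, then $\int_Y\alpha\wedge\beta$ is a perfect pairing between $H^q(Y,K_Y\otimes E)$ and $H^{m-q}(Y,E^{-1})$.

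\subsection*{The Bochner--Kodaira--Nakano identity}
The Laplacians of $\dbar$ and $\nabla'$ satisfy $\Delta''=\Delta'+[\theta_E,\Lambda]$, where $\Lambda$ is the adjoint of $\omega\wedge{}$.

\medskip
Apply the last identity to a $(0,p)$-form $u$ with values in $E^{-1}$, whose curvature is $-\theta_E$. For reasons of type, $\Lambda u=0$ and $\nabla'^*u=0$. Hence
\begin{equation}\label{B}
\|\dbar u\|^2+\|\dbar^*u\|^2=\|\nabla'u\|^2+\int_Y Q(\theta_E,u)\,dV,
\qquad Q(\theta,u):=\langle\theta\wedge u,\omega\wedge u\rangle .
\end{equation}
The function $Q(\theta,u)$ is linear in the real $(1,1)$-form $\theta$, and
\begin{equation}\label{pos}
\theta\ge0\quad\Longrightarrow\quad Q(\theta,u)\ge0 .
\end{equation}
Indeed, at a given point choose a unitary coframe in which $\theta=\sqrt{-1}\sum\lambda_j\,\zeta_j\wedge\bar\zeta_j$, and write $u=\sum u_J\,\bar\zeta_J$. Then $Q(\theta,u)=\sum_J\sum_{j\notin J}\lambda_j|u_J|^2$.

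\section{Proof of Theorem \ref{plt}}\label{sec:plt}

Put $L=F^{-1}$ and $L'=F^{-1}\otimes M^{-1}$. Multiplication by $s$ is a holomorphic map $L'\to L$. Since $\int_X s\alpha\wedge\beta=\int_X\alpha\wedge s\beta$, Serre duality shows that \eqref{inj} is injective if and only if
\begin{equation}\label{surj}
s\colon H^p(X,L'(-D))\longrightarrow H^p(X,L(-D)),\qquad p=n-q,
\end{equation}
is surjective.

Let $s^*=\langle\,\cdot\,,s\rangle$, a smooth section of $M^{-1}$. It satisfies
\begin{equation}\label{star}
ss^*=|s|^2,\qquad |s^*|=|s|,\qquad \nabla's^*=0 .
\end{equation}
To check this, take a local holomorphic frame of $M$ of squared norm $e^{-\varphi}$, in which $s$ is a holomorphic function $f$. In the dual frame $s^*=\bar f e^{-\varphi}$, and so $\nabla's^*=e^{-\varphi}\partial(e^{\varphi}s^*)=e^{-\varphi}\partial\bar f=0$.

For a compact complex submanifold $Y\subseteq X$ with the induced K\"ahler metric, let $\cH^p(Y)$ be the space of harmonic $L$-valued $(0,p)$-forms on $Y$. We allow $Y=X$, and $Y$ may be disconnected. The inequalities \eqref{hyp} remain true on $Y$.

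\begin{lemma}
Let $Y\subseteq X$ be a compact complex submanifold.
\begin{enumerate}
\item[(a)] An $L$-valued $(0,p)$-form $u$ on $Y$ is harmonic if and only if $\nabla u=0$. Consequently, restriction to a compact complex submanifold $Z\subseteq Y$ maps $\cH^p(Y)$ into $\cH^p(Z)$.
\item[(b)] If $u\in\cH^p(Y)$, then the $L'$-valued form $s^*u$ is $\dbar$-closed. Hence so is $|s|^2u=s\cdot s^*u$.
\item[(c)] If $s^{-1}(0)$ contains no component of $Y$, then $u\mapsto[\,|s|^2u\,]$ is an isomorphism $\cH^p(Y)\to H^p(Y,L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use \eqref{B} with $E=F$. If $u$ is harmonic, the left side is zero, and both terms on the right are nonnegative by \eqref{pos}. So $\nabla'u=0$, and therefore $\nabla u=0$. Conversely, suppose that $\nabla u=0$. Then $\nabla'u=0$ by type, and $\nabla^2u=0$ gives
\begin{equation}\label{flat}
\theta_F\wedge u=0 .
\end{equation}
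So the right side of \eqref{B} is zero, and $u$ is harmonic. The last assertion holds because $\nabla$ commutes with pull-back.

(b) By (a) and \eqref{star} we have $\nabla'(s^*u)=0$. By \eqref{hyp}, \eqref{pos} and \eqref{flat},
\[
Q(\theta_F+\theta_M,\,s^*u)=|s|^2\,Q(\theta_F+\theta_M,\,u)\le(1+C)\,|s|^2\,Q(\theta_F,u)=0 .
\]
Now \eqref{B} with $E=F\otimes M$ gives $\|\dbar(s^*u)\|^2\le0$.

(c) Suppose that $u\in\cH^p(Y)$ and $|s|^2u=\dbar w$. Then
\[
\int_Y|s|^2|u|^2\,dV=(\dbar w,u)_{L^2}=(w,\dbar^*u)_{L^2}=0 .
\]
Since $s\neq0$ on a dense subset of $Y$, we get $u=0$. So the map is injective. By the Hodge theorem, its source and target have the same finite dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plt}]
Here $D$ is a submanifold. For $Y=X$ and for $Y=D$, parts (b) and (c) of the Lemma allow us to define, in every degree,
\[
\rho\colon H^p(Y,L)\to H^p(Y,L'),\qquad \rho\,[\,|s|^2u\,]=[\,s^*u\,]\quad\text{for } u\in\cH^p(Y).
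\]
Then $s\rho=\mathrm{id}$. Let $r$ denote restriction from $X$ to $D$. If $u\in\cH^p(X)$, then $u|_D\in\cH^p(D)$ by (a), and therefore $r\rho=\rho r$.

The sequence $0\to\cO(-D)\to\cO_X\to\cO_D\to0$ gives a commutative diagram with exact rows:
\[
\begin{CD}
H^{p-1}(D,L') @>\delta>> H^p(X,L'(-D)) @>\iota>> H^p(X,L') @>r>> H^p(D,L')\\
@VVsV @VVsV @VVsV @VVsV\\
H^{p-1}(D,L) @>\delta>> H^p(X,L(-D)) @>\iota>> H^p(X,L) @>r>> H^p(D,L).
\end{CD}
\]
Let $a\in H^p(X,L(-D))$. Since $r\rho\iota a=\rho r\iota a=0$, we have $\rho\iota a=\iota b$ for some $b\in H^p(X,L'(-D))$. Then $\iota(a-sb)=\iota a-s\rho\iota a=0$, so $a-sb=\delta c$ for some $c\in H^{p-1}(D,L)$. As $c=s\rho c$, we obtain
\[
a=s\,(b+\delta\rho c).
\]
Thus \eqref{surj} is surjective.
\end{proof}

This completes the proof of Matsumura's theorem.

\section{Proof of Theorem \ref{lc}}\label{sec:lc}

Again it suffices to show that \eqref{surj} is surjective. For $I\subseteq\{1,\dots,N\}$ put $D_I=\bigcap_{i\in I}D_i$, with $D_\emptyset=X$. Each nonempty $D_I$ is a compact submanifold with no component in $s^{-1}(0)$, so the whole Lemma applies to it. We replace the short exact sequence above by the Mayer--Vietoris sequence
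\begin{equation}\label{MV}
0\to\cO(-D)\to\cO_X\xrightarrow{\ r\ }\bigoplus_{|I|=1}\cO_{D_I}\xrightarrow{\ r\ }\bigoplus_{|I|=2}\cO_{D_I}\xrightarrow{\ r\ }\cdots ,
\end{equation}
where $r$ is now the usual alternating sum of restrictions.

We recall why \eqref{MV} is exact. At a point of $X$, number the components through it as $D_1,\dots,D_\ell$, and choose coordinates with $D_i=\{z_i=0\}$. The ring $R$ of convergent power series is a direct sum of subspaces $R_S$ indexed by $S\subseteq\{1,\dots,\ell\}$. Here $R_S$ consists of the series all of whose monomials $z^\alpha$ satisfy $\{i\le\ell:\alpha_i=0\}=S$. The stalk of $\cO_{D_I}$ is $\bigoplus_{S\supseteq I}R_S$, and $r$ respects this decomposition. For $S\ne\emptyset$, the $S$-part of the complex is the augmented cochain complex of the simplex with vertex set $S$, with coefficients in $R_S$, so it is exact. The remaining part $R_\emptyset=z_1\cdots z_\ell R$ is the stalk of $\cO(-D)$.

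For a holomorphic line bundle $E$ on $X$, let $A^{0,p}(D_I,E)$ be the space of smooth $E$-valued $(0,p)$-forms on $D_I$. Consider the bounded double complex
\[
\mathcal C^{k,p}(E)=\bigoplus_{|I|=k}A^{0,p}(D_I,E),\qquad\text{with total differential } r+(-1)^k\dbar .
\]
By \eqref{MV} and the Dolbeault lemma, the corresponding total complex of sheaves is a fine resolution of $E(-D)$. So the total cohomology of $\mathcal C(E)$ is $H^\bullet(X,E(-D))$, naturally in $E$.

By part (a) of the Lemma, the spaces $\cH^{k,p}=\bigoplus_{|I|=k}\cH^p(D_I)$ form a double subcomplex $\cH$ of $\mathcal C(L)$, on which $\dbar=0$. Multiplication by $s^*$ commutes with $r$, and by (b) it maps $\cH$ to $\dbar$-closed forms. Hence
\[
\cH\xrightarrow{\ s^*\ }\mathcal C(L')\xrightarrow{\ s\ }\mathcal C(L)
\]
are morphisms of double complexes. By (c), their composite induces an isomorphism on $\dbar$-cohomology for each fixed $k$. It therefore induces an isomorphism on total cohomology, as one sees by filtering by $k$ and applying the five lemma. So the second morphism is surjective on total cohomology. The map it induces is \eqref{surj}. \qed

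\end{document}
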